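# Global entrainment of time delay coupled limit cycle oscillators at arbitrary forcing strength and frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study harmonically forced networks of Stuart–Landau oscillators with coupling strength $K$ and coupling delay $\tau$. Local analysis and simulations have indicated that a suitable delay lets an infinitesimal off-resonant force synchronize two such oscillators. We find the exact condition for a much stronger property. Two oscillators of frequency $\omega$ converge from every initial history to one stable locked state, for every nonzero common force and every driving frequency, if and only if $K>1$ and $\arccos(1-1/K)+\tau\sqrt{2K-1}\le \mathrm{dist}(\omega\tau,\pi\mathbb Z)$. The same condition holds on every bipartite network. On any undirected network whose natural frequencies lie in one amplitude death interval, each pattern of forces produces exactly one locked state, and it is exponentially stable. This state attracts all solutions if $\tau<1/2$ or $K\ge5$, and otherwise at least for weak forces or moderate detuning. An example shows that death caused by frequency dispersion alone does not guarantee locking.

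## I. INTRODUCTION

Self-sustained oscillators model lasers, chemical reactors and biological clocks, and they are often exposed to a periodic signal from outside. An isolated oscillator follows the signal only when the force exceeds a threshold that grows with the detuning, and near this threshold several stable motions can coexist [1]. Large populations behave in a comparable way [2]. A finite propagation time in the coupling changes the picture, since it can quench even identical oscillators. This delay induced amplitude death was found by Reddy, Sen and Johnston [3] and has since been studied on rings and general networks [4].

The same authors took up the driven problem in Ref. [5]. Their central observation was that delay can lower the locking threshold to zero away from resonance. They also found a cube root response on the boundary of the death region, and reported that the domain of stable locking contains that region. These conclusions rest on linear stability curves and simulations. They leave open whether locking persists at every force strength, whether the locked state is unique, and whether it is reached from arbitrary initial conditions.

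To our knowledge later work has not settled these questions. Locking tongues have been computed for an oscillator with delayed feedback [6], and local locking theorems exist for rotationally symmetric systems [7]. For ordinary differential equations, Karafyllis and Krstic [8] obtain global entrainment to small inputs from local exponential stability and input-to-state stability. An estimate of circle criterion type covers the opposite extreme, since in the present system it needs response amplitudes above $2/\sqrt3$. Sharper criteria of Popov type [9] do not in general carry over from equilibria to forced motions [10]. Indeed, Heath, Das and Carrasco [11] show for scalar Lurye systems that Altshuller's multipliers, which guarantee an attracting periodic response, exist for all forcing periods only if the circle criterion already applies.

In this paper we prove global entrainment with no restriction on the strength or frequency of the force, up to the exact linear stability boundary. We use Popov's method of combining a time domain estimate with a frequency domain inequality [9]. The new step is to measure the deviation from the locked state in the frame of each natural frequency, and to control the resulting time dependence by a pointwise inequality for the cubic term. The driving frequency then drops out of the estimate.

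Section II sets out the model and the death condition. Section III establishes uniqueness, stability and global attraction inside the death region. Section IV treats its boundary and exterior, and shows that large dispersion can destroy locking. Section V draws the consequences for large networks, and Section VI lists what remains open. Three elementary derivations are collected in the Appendix.

## II. MODEL EQUATIONS

We consider $N\ge2$ oscillators,
$$
\dot Z_j=(1+i\omega_j-|Z_j|^2)Z_j+K\sum_{k}P_{jk}\,[Z_k(t-\tau)-Z_j(t)]+F_je^{i\Omega t},\tag{1}
$$
with $K>0$, $\tau>0$ and arbitrary complex forces $F_j$. The matrix $P$ is nonnegative with unit row sums. We assume that it is normal with respect to a norm $\|u\|^2=\sum_jd_j|u_j|^2$ with $d_j>0$, and that zero lies in the convex hull of its eigenvalues $\mu$. In particular $\|P\|=1$, and $\mu=1$ is an eigenvalue.

These assumptions hold for every weighted undirected graph without loops, with $P_{jk}=A_{jk}/d_j$ and $d_j=\sum_kA_{jk}>0$, because $P$ is then self-adjoint and traceless. They also hold for directed rings and for mean field coupling, $P_{jk}=1/N$. A bipartite undirected graph has the eigenvalue $\mu=-1$, and the pair of Ref. [5] is the simplest example. We write
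$$
a=K-1,\qquad b=\sqrt{2K-1},\qquad p=K-1+1/\tau .
$$

For undriven oscillators with a common frequency $\omega$, the characteristic equations at the origin are
$$
\chi_\mu(\lambda)\equiv\lambda+a-i\omega-K\mu e^{-\lambda\tau}=0 .
$$
Let $\mathcal D$ be the set of $\omega$ for which all roots have negative real part. Let $\mathcal D_c$ be the set for which no root has positive real part. The set $\mathcal D$ is empty for $K\le1$. For $K>1$ put $\kappa=K|\mu|$. Then $\omega\in\mathcal D$ if and only if
$$
\beta_\mu\equiv\mathrm{dist}(\omega\tau-\arg\mu,\,2\pi\mathbb Z)\;>\;\Phi_\mu\equiv\arccos(a/\kappa)+\tau\sqrt{\kappa^2-a^2}\tag{2}
$$
for every eigenvalue with $\kappa\ge a$. The set $\mathcal D_c$ is described by the same condition with $\ge$. These are the familiar death islands [3,4].

If $K>1$ and $\mathcal D_c$ is not empty, then
$$
\tau<\pi/2,\qquad p>2b/\pi>b/\sqrt3,\tag{3}
$$
and moreover
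$$
p>\sqrt3\,b\quad\text{if the network is bipartite, or }\tau<1/2,\text{ or }K\ge5.\tag{4}
$$
Statements (2)–(4) are derived in Appendix 1.

A *synchronized state* is a solution $z_j(t)=r_je^{i\Omega t}$, with amplitudes $R_j=|r_j|$. It satisfies $\mathcal F(r)=F$, where
$$
\mathcal F(r)_j=[a+i(\Omega-\omega_j)+|r_j|^2]\,r_j-Ke^{-i\Omega\tau}(Pr)_j .
$$
The cubic term makes $\mathcal F$ a proper map of $\mathbb R^{2N}$. We call the system *globally entrained* if a synchronized state is exponentially stable and attracts every solution with a continuous initial history.

The deviation $u=Z-z$ obeys
$$
u_j'+au_j+q_j=y_j,\qquad u_j'\equiv\dot u_j-i\omega_ju_j,\qquad y\equiv KPu(t-\tau).\tag{5}
$$
Here $q_j=Q(z_j,u_j)$ for the full equation and $q_j=L(z_j,u_j)$ for its linearization, with
$$
Q(z,u)=|z+u|^2(z+u)-|z|^2z,\qquad L(z,u)=2|z|^2u+z^2\bar u .
$$
Both equations are autonomous in the frame rotating at frequency $\Omega$. We can therefore use three standard facts about autonomous retarded equations [12]:

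- Linear exponential stability implies nonlinear exponential stability.
- The characteristic roots in the closed right half plane are finite in number and vary continuously with the coefficients, entering or leaving only through the imaginary axis.
- A bounded solution approaches its limit set, which consists of solutions defined and bounded for all real $t$.

## III. NATURE OF SYNCHRONIZATION IN THE DEATH REGION

Suppose that the natural frequencies lie in one death interval,
$$
[\min_j\omega_j,\ \max_j\omega_j]\subset\mathcal D .\tag{6}
$$
For identical oscillators this is simply linear stability of the origin. We shall prove the following.

**Result 1.** *Under condition (6), for every $\Omega$ and every $F\in\mathbb C^N$ there is exactly one synchronized state. It is exponentially stable and depends smoothly on $F$ and $\Omega$.*

**Result 2.** *Under condition (6), the system is globally entrained in each of the following cases:*

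*(i) $p>\sqrt3\,b$, for all $F$ and all $\Omega$;*

*(ii) $|\Omega-\omega_j|\le\sqrt3\,p$ for every $j$, for all $F$;*

*(iii) $\|F\|<F_0$, for all $\Omega$, where $F_0>0$ does not depend on $\Omega$.*

By (4), case (i) covers the whole death region of every bipartite network.

### A. Energy balance for the deviation

Write $\langle u,v\rangle=\mathrm{Re}(\bar uv)$. We treat two choices of $q_j$ together: the full nonlinearity $Q$, and the linearization with an auxiliary damping, $L+\gamma u_j$ with $\gamma\ge0$. Appendix 2 shows that both satisfy
$$
X_j\equiv\langle u_j,q_j\rangle-\tfrac34R_j^2|u_j|^2\ge0,\qquad |q_j-g_ju_j|^2\le c\,R_j^2X_j ,\tag{7}
$$
where
$$
\begin{aligned}
&c=9,\quad g_j=\max\{\tfrac34R_j^2,\ |u_j|^2-\tfrac32R_j^2\}&&\text{for } Q,\\
&c=1,\quad g_j=\tfrac32R_j^2+\gamma&&\text{for } L+\gamma u_j .
\end{aligned}
$$
The essential point is that $g_j$ depends on time only through $|u_j|$, although $q_j$ contains the rotating phase of $z_j$.

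The simplest energy estimate for Eq. (5) is
$$
\frac d{dt}\Big[\|u\|^2+K\!\int_{t-\tau}^t\!\|u\|^2ds\Big]\le2\|u\|^2-2\sum_jd_j\langle u_j,q_j\rangle .\tag{8}
$$
For $q_j=Q$, the first inequality in (7) makes this decay when all $R_j^2>4/3$. This is the circle type bound mentioned in the Introduction.

To reach all amplitudes we use instead
$$
E_j=\frac1\tau\big(\langle u_j,y_j\rangle-a|u_j|^2\big)+\frac12\big(|y_j|^2-a^2|u_j|^2-|u_j'|^2\big).
$$
Substituting for $y_j$ from Eq. (5), and using $2\langle u_j,u_j'\rangle=d|u_j|^2/dt$, gives
$$
E_j=\frac p2\frac d{dt}|u_j|^2+p\langle u_j,q_j\rangle+\frac12|q_j|^2+\langle u_j',q_j\rangle .\tag{9}
$$
The last term has no definite sign. Define
$$
m_j=\frac{cR_j^2}{2p},\qquad\epsilon_j=\frac{R_j^2\,(3p^2-cb^2)}{4p},\qquad\theta_j=\frac1{1+m_j},\tag{10}
$$
and, dropping the index $j$, split that term as
$$
\langle u',q\rangle=\theta\langle u',gu\rangle+\theta\langle u',q-gu\rangle+(1-\theta)\langle u',q\rangle .
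$$
The first piece is the time derivative of $\theta\int_0^{|u|}g(s)\,s\,ds$. For the other two, (7) and completion of squares give
$$
pX+\theta\langle u',q-gu\rangle\ge pX-\theta|u'|\sqrt{cR^2X}\ge-\tfrac12m\theta^2|u'|^2,
$$
$$
\tfrac12|q|^2+(1-\theta)\langle u',q\rangle\ge-\tfrac12(1-\theta)^2|u'|^2 .
$$
Now $m\theta^2+(1-\theta)^2=m/(1+m)$ and $\frac34pR^2=\epsilon+\frac12mb^2$. Hence
$$
E_j\ge\dot V_j+\big(\epsilon_j+\tfrac12m_jb^2\big)|u_j|^2-\frac{m_j}{2(1+m_j)}|u_j'|^2 ,\tag{11}
$$
where $V_j=\frac p2|u_j|^2+\theta_j\int_0^{|u_j|}g_j(s)\,s\,ds$. The driving frequency does not appear.

A second bound is available when $q_j=Q$ and $|\Omega-\omega_j|\le\sqrt3\,p$. The function
$$
U=\tfrac14\big(|z+u|^2-|z|^2\big)^2+\tfrac12|z|^2|u|^2
$$
has gradient $Q$ with respect to $u$ and is unchanged by a joint rotation of $z$ and $u$. Thus $\dot U=\langle\dot u-i\Omega u,Q\rangle$. The known sector inequality [13], rederived in Appendix 2, states that
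$$
|\langle iu,Q\rangle|\le\langle u,Q\rangle/\sqrt3 .\tag{12}
$$
It follows that
$$
\langle u_j',Q\rangle=\dot U+(\Omega-\omega_j)\langle iu_j,Q\rangle\ge\dot U-p\langle u_j,Q\rangle .
$$
In this case (11) also holds with $m_j=\epsilon_j=0$ and $V_j=\frac p2|u_j|^2+U$.

### B. Exclusion of bounded deviations

For any differentiable function $v(t)$, let
$$
G[v]=\sum_jd_j\Big[-E_j+\big(\epsilon_j+\tfrac12m_jb^2\big)|v_j|^2-\frac{m_j}{2(1+m_j)}|v_j'|^2\Big],
$$
where $E_j$ is evaluated from its definition with $u=v$ and $y=KPv(t-\tau)$. This is a quadratic form in $v(t)$, $\dot v(t)$ and $v(t-\tau)$. Along solutions of Eq. (5), the bound (11) says that $G[u]\le-\dot V$, where $V=\sum_jd_jV_j$.

For compactly supported $v$, Plancherel's theorem expresses $\int G[v]\,dt$ through the Hermitian matrix
$$
B(\nu)+\mathrm{diag}\Big[\frac{(\nu-\omega_j)^2}{2(1+m_j)}+\frac{m_jb^2}2+\epsilon_j\Big],
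$$
where $\nu$ is the Fourier frequency and
$$
B(\nu)=\frac1\tau\Big[a-\frac K2\big(e^{-i\nu\tau}P+e^{i\nu\tau}P^*\big)\Big]+\frac12\big(a^2-K^2P^*P\big).
$$
Adjoints refer to the weighted norm.

Let $H(\xi)=\xi^2/2$ for $|\xi|\le b$, and $H(\xi)=b|\xi|-b^2/2$ otherwise. For every $m\ge0$,
$$
\frac{\xi^2}{2(1+m)}+\frac{mb^2}2\ge H(\xi).
$$
For $|\xi|\le b$ this follows from $m+1/(1+m)\ge1$. For $|\xi|>b$ it is the inequality of arithmetic and geometric means. Appendix 3 shows that
$$
B(\nu)+\mathrm{diag}\,H(\nu-\omega_j)\ge\delta\qquad\text{for all real }\nu.\tag{13}
$$
Here $\delta>0$ under condition (6), and $\delta$ is independent of $F$ and $\Omega$. If $K>1$ and the frequency interval lies only in $\mathcal D_c$, then (13) holds with $\delta=0$. Therefore
$$
\int G[v]\,dt\ge\sigma\int\|v\|^2dt,\qquad\sigma=\delta+\min_j\epsilon_j .\tag{14}
$$

This yields the statement on which Results 1 and 2 rest:

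**(S)** *If $\sigma>0$, the only solution of Eq. (5) that is bounded for all real $t$ is $u=0$.*

To see this, let $u$ be such a solution. Put $v=\zeta u$, where $\zeta$ is a smooth cutoff that equals one on $[-T-\tau,T]$, vanishes outside $[-T-\tau-1,T+1]$, and has slope bounded independently of $T$. On $[-T,T]$ we have $G[v]=G[u]\le-\dot V$. Elsewhere $G[v]$ is supported on two intervals of length $\tau+1$.

Since $u$ is bounded, $|V|\le C\|u\|^2$ and $\|\dot u(t)\|\le C(\|u(t)\|+\|u(t-\tau)\|)$. Thus (14) gives
$$
\sigma\int_{-T}^T\|u\|^2dt\le C'\sup\big\{\|u(t)\|^2:\ \big||t|-T\big|\le2\tau+1\big\},
$$
with $C'$ independent of $T$. The right side is bounded, so $u$ is square integrable. As $\dot u$ is bounded, $u(t)\to0$ for $t\to\pm\infty$. The right side then tends to zero as $T\to\infty$, and $u\equiv0$.

### C. Uniqueness and stability of the synchronized state

Take any $r\in\mathbb C^N$. It defines a synchronized state for the force $\mathcal F(r)$. For the linearized equation $c=1$, and (3) gives $3p^2>b^2$. Hence $\epsilon_j\ge0$ and $\sigma\ge\delta>0$.

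By (S), the linearization with damping $\gamma$ has no characteristic root on the imaginary axis, for any $\gamma\ge0$. For $\gamma>1$, the estimate (8) excludes growing solutions. No root can cross the axis as $\gamma$ is lowered to zero, so the synchronized state is exponentially stable.

In particular zero is not a characteristic root, which means that the Jacobian of $\mathcal F$ is invertible at every $r$. By Hadamard's theorem, a proper smooth map of Euclidean space into itself with everywhere invertible Jacobian is a diffeomorphism [14]. So each $F$ has exactly one preimage. The implicit function theorem gives smooth dependence on $F$ and $\Omega$, and Result 1 follows. The response curve therefore has no folds or jumps as the force or its frequency is swept.

### D. Global entrainment

Every solution of Eq. (1) is bounded for $t\ge0$. Indeed, if $|Z_j(t)|$ is the largest amplitude attained by any oscillator during $[t-\tau,t]$, then
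$$
d|Z_j|/dt\le|Z_j|-|Z_j|^3+|F_j|,
$$
which is negative at large amplitude.

In the rotating frame, the limit set of the solution consists of solutions bounded for all real $t$. If $\sigma>0$ for the full nonlinearity, (S) reduces this set to the synchronized state. The convergence is exponential by Result 1. It remains to check that $\sigma>0$ in the three cases of Result 2.

In case (i), Eq. (10) with $c=9$ gives $\epsilon_j\ge0$. In case (ii), the second bound of Sec. III A gives $\epsilon_j=0$.

In case (iii) it suffices that $r\to0$ as $F\to0$, uniformly in $\Omega$, since then $\epsilon_j>-\delta$ for weak forces. For $\Omega$ in a bounded interval this follows from Result 1 and $\mathcal F(0)=0$. For large $|\Omega|$ it follows from $|F_j|\ge(|\Omega-\omega_j|-K)R_j$, which holds at the oscillator of largest amplitude. This proves Result 2.

## IV. NATURE OF SYNCHRONIZATION ON AND BEYOND THE DEATH BOUNDARY

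We now take identical oscillators and a common force, $\omega_j=\omega$ and $F_j=F\ne0$. There is always an in-phase synchronized state, with
$$
r_j=\frac F{\chi_1(i\Omega)+R^2},\qquad R\,|\chi_1(i\Omega)+R^2|=|F| .\tag{15}
$$
The left side of the second equation vanishes at $R=0$, is positive for small $R>0$, and is unbounded. So a solution $R>0$ exists, and the smallest one tends to zero with $F$.

Call $\Omega$ *off-resonant* if the undriven system has no nonzero solution of the form $re^{i\Omega t}$. By the inequality at the end of Sec. III D, every $\Omega$ with $|\Omega-\omega|>K$ is off-resonant.

**Result 3.** *(i) If $K>1$, $\omega\in\mathcal D_c$ and $p>\sqrt3\,b$, the system is globally entrained for every $F\ne0$ and every $\Omega$.*

*(ii) If $\omega\notin\mathcal D_c$, then for every $\Omega$ global entrainment fails for all sufficiently weak forces. If in addition $\Omega$ is off-resonant, sufficiently weak forces have no stable synchronized state at all.*

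### A. Amplitude response on the critical curves

For part (i), take the state (15). On the death boundary we have only $\delta=0$. However $R>0$, so $\epsilon_j>0$ for both $c=1$ and $c=9$. Hence $\sigma>0$ again, and the stability and attraction arguments of Secs. III C and III D apply unchanged.

On the part of the boundary where $\beta_1=\Phi_1$, Appendix 1 shows that $\chi_1(i\Omega)=0$ at one of the frequencies $\Omega=\omega\pm b$. There Eq. (15) becomes
$$
R=|F|^{1/3}.
$$
This is the compressive response found in Ref. [5], and used earlier in models of hearing [15]. Under the conditions of Result 3(i) it is the only possible long time behavior, at every force strength.

### B. Threshold outside the death region

For part (ii), the linearization at the origin has a root with positive real part. By continuity of the roots, every synchronized state of sufficiently small amplitude is unstable. Equation (15) supplies such a state for weak forces, so global entrainment fails.

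If $\Omega$ is off-resonant, $r=0$ is the only zero of the proper map $\mathcal F$. All synchronized states then tend to zero with $F$, and all of them are unstable for weak forces. This proves Result 3.

On a bipartite network the eigenvalues are real and include $\pm1$. Since $\Phi_\mu$ increases with $|\mu|$, these two eigenvalues decide condition (2). Also $\mathcal D_c$ is empty for $K\le1$ (Appendix 1). Together with (4), Result 3 gives a complete answer for the system of Ref. [5]:

*Two identical oscillators, or identical oscillators on any bipartite network, are globally entrained by every nonzero common harmonic force if and only if*
$$
K>1\quad\text{and}\quad\arccos\!\Big(1-\frac1K\Big)+\tau\sqrt{2K-1}\le\mathrm{dist}(\omega\tau,\pi\mathbb Z).\tag{16}
$$
*When (16) fails, stable locking has a strictly positive threshold at every off-resonant frequency.*

### C. Effect of large dispersion

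One might expect that condition (6) could be replaced by linear stability of the origin for the actual frequencies $\omega_j$. This would agree with the report in Ref. [5] that the locking domain contains the death region. It is false in general.

Consider the pair at $\tau=0$, with $\omega_{1,2}=\pm\Delta/2$. Its death region is $1<K<(1+\Delta^2/4)/2$ [16], with a tip at $(K,\Delta)=(1,2)$. We work first at the tip, with $\Omega=2$ and a common force $F>0$. The synchronized states satisfy
$$
(i+R_1^2)\,r_1-r_2=F,\qquad(3i+R_2^2)\,r_2-r_1=F .
$$
At $F=0$ a nonzero solution would require $(i+R_1^2)(3i+R_2^2)=1$. The imaginary part of this equation forces $R_1=R_2=0$. So for small $F$ the only solution is
$$
r=-\tfrac14F\,(1+3i,\ 1+i)+O(F^3),
$$
with $R_1^2=\frac58F^2+O(F^4)$ and $R_2^2=\frac18F^2+O(F^4)$.

In the rotating frame the linearization acts on $(u,\bar u)$ through the matrix
$$
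\begin{pmatrix}M-2i-2S&-W\\-\bar W&\bar M+2i-2S\end{pmatrix},\qquad M=\begin{pmatrix}i&1\\1&-i\end{pmatrix},
$$
where $S=\mathrm{diag}(R_j^2)$, $W=\mathrm{diag}(r_j^2)$ and $M^2=0$. Put $\lambda=-2i+w$ with $w$ small. Eliminating $\bar u$ changes the upper block by $O(F^4)$, so the eigenvalue equation becomes
$$
0=(w-i+2R_1^2)(w+i+2R_2^2)-1+O(F^4)=w^2+\tfrac32F^2w+iF^2+O(F^4).
$$
Thus $w=\pm Fe^{-i\pi/4}+O(F^2)$, and one eigenvalue has positive real part.

Now fix such a small $F$. The synchronized states remain in a compact set as $(K,\Delta)$ varies near the tip, so they are all unstable for nearby parameters. These parameters include an open part of the death region. There an infinitesimal force gives stable locking, by continuity from the stable origin, but the finite force $F$ does not.

## V. SYNCHRONIZATION OF A LARGE NUMBER OF COUPLED OSCILLATORS

Condition (6) involves the network only through its eigenvalues, and the conditions in Result 2(i) and (ii) do not involve it at all. Every undirected network has its eigenvalues in $[-1,1]$, so its death set contains that of the pair. A nonempty death set for the pair also implies $p>\sqrt3\,b$.

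Consequently, if (16) holds strictly throughout an interval of frequencies, then *every* undirected network with natural frequencies in that interval is globally entrained by *every* pattern of harmonic forces. The force may, for instance, act on a single oscillator.

As an illustration take $K=20$ and $\tau=0.15$, the values used in Ref. [5] to display locking by weak forces. The left side of the inequality in (16) is then $1.254\ldots$, and the inequality is strict for $8.4\le\omega\le12.5$. Any number of oscillators with frequencies in this band will follow a drive at $\Omega=1$, or at any other frequency, from any initial history.

For mean field coupling the eigenvalues are $1$ and $0$. The death condition is $K>1$ together with $\mathrm{dist}(\omega\tau,2\pi\mathbb Z)>\Phi_1$, independently of $N$. Result 1 holds on all of this region, and Result 2(i) holds on all of its part with $K\ge5$ or $\tau<1/2$. The large population simulations of Ref. [5] used $K=0.8$ with dispersion and are not covered by these results.

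## VI. CONCLUSIONS

For two identical delay coupled oscillators, and for all bipartite networks, the single explicit condition (16) decides whether every nonzero common harmonic force produces global entrainment. Locking by an infinitesimal off-resonant force is one limit of this statement, and the cube root response on the critical curves is another. On general undirected or normal networks, with natural frequencies in one death interval and arbitrary forces, the synchronized state is always unique and stable.

Two questions remain. First, we have not proved global attraction when $p\le\sqrt3\,b$, some detuning exceeds $\sqrt3\,p$, and the force is not weak. This gap can occur only for non-bipartite networks with $1<K<5$ and $\tau\ge1/2$, and uniqueness and local stability still hold there. Second, Sec. IV C shows that death caused by dispersion needs a different criterion, which we have not determined.

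## APPENDIX: DERIVATION OF THE DEATH CONDITION AND THE INEQUALITIES

### 1. Statements (2)–(4)

Let $\mu\ne0$, $\psi=\omega\tau-\arg\mu$ and $\lambda=x+i(\omega+\xi)$. The characteristic equation reads
$$
a+x+i\xi=\kappa e^{-x\tau}e^{-i(\psi+\xi\tau)} .
$$
For $a+x\ge0$, comparing moduli gives $\xi=\pm[\kappa^2e^{-2x\tau}-(a+x)^2]^{1/2}$. Comparing arguments then shows that a root with real part $x$ exists exactly when $\Phi(x)\equiv\pm\psi \pmod{2\pi}$, where
$$
\Phi(x)=\arccos\frac{(a+x)e^{x\tau}}\kappa+\tau\sqrt{\kappa^2e^{-2x\tau}-(a+x)^2}.
$$
On the interval $0\le(a+x)e^{x\tau}\le\kappa$, this function decreases continuously and strictly to zero. The least nonnegative number congruent to $\pm\psi$ is $\beta_\mu$.

For $a>0$, a root with $x\ge0$ therefore exists exactly when $\kappa\ge a$ and $\Phi(0)\ge\beta_\mu$. A root with $x>0$ exists exactly when $\kappa\ge a$ and $\Phi(0)>\beta_\mu$. The eigenvalue $\mu=0$ contributes only $x=-a$. This proves (2). If $\beta_1=\Phi_1$, there is a root with $x=0$ and $|\xi|=b$.

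For $a\le0$, the convex hull assumption supplies an eigenvalue with either $\mu=0$ or $\beta_\mu\le\pi/2$. In the first case there is a root with $x=-a\ge0$. In the second case $\Phi(-a)>\pi/2$, so there is a root with $x>-a\ge0$. On a bipartite network one of $\mu=\pm1$ is of the second kind, so even $\mathcal D_c$ is empty.

Now let $K>1$, so that $b>1$. We have $a=(b^2-1)/2$ and $\Phi_1=\pi-2\arctan b+\tau b$. If $\mathcal D_c$ is not empty, then $\Phi_1\le\pi$. Hence $\tau\le2(\arctan b)/b<\pi/2$ and
$$
\frac pb\ge h(b)\equiv\frac{b^2-1}{2b}+\frac1{2\arctan b}.
$$
The function $h$ is increasing for $b\ge1$, because $(1+b^2)\arctan^2b>1$ there. Since $h(1)=2/\pi$, this proves (3).

For $K\ge5$ we have $b\ge3$, and $\arctan3<5/4$ gives $h(3)>4/3+2/5>\sqrt3$. For $\tau<1/2$ we have $p>(b^2+3)/2\ge\sqrt3\,b$. Finally, on a bipartite network $\beta_1+\beta_{-1}=\pi$, so $\Phi_1\le\pi/2$. Bounding the concave function $\arctan b$ by its tangent at $b=\sqrt3$,
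$$
\tau b\le2\arctan b-\frac\pi2\le\frac\pi6+\frac{b-\sqrt3}2<\frac b2 .
$$
Thus $\tau<1/2$, which completes the proof of (4).

### 2. Inequalities (7) and (12)

The cases $z=0$ and $u=0$ are immediate. Otherwise, by rotation and scaling, take $z=1$ and $u=se^{i\phi}$.

For the linearization, $L/u=2+e^{-2i\phi}$, and
$$
|L/u-\tfrac32|^2=\tfrac54+\cos2\phi=\mathrm{Re}(L/u)-\tfrac34 .
$$
This is (7) with $c=1$ and $\gamma=0$. Adding $\gamma u$ leaves $q-gu$ unchanged and increases $X$.

For general $z$, the ratio $L(z,u)/u$ lies on the circle with center $2|z|^2$ and radius $|z|^2$. It therefore lies in the convex sector $|\arg|\le\pi/6$. The same is true of $Q/u$, because $Q(z,u)=\int_0^1L(z+\vartheta u,u)\,d\vartheta$. This proves (12).

For the full nonlinearity put $x=\cos\phi$ and $n=\sin^2\phi$. Direct expansion gives $Q/u-\frac34=\alpha-i\eta$, where
$$
\alpha=s^2+3sx+2x^2+\tfrac14=\big(s+\tfrac32x\big)^2+\tfrac n4,\qquad\eta=(s+2x)\sin\phi .
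$$
Thus $X=\alpha s^2\ge0$, and it remains to show that
$$
\big(\alpha+\tfrac34-g\big)^2+\eta^2\le9\alpha .
$$

If $s\ge3/2$, then $g=s^2-\frac32$ and
$$
9\alpha-\big(3sx+2x^2+\tfrac52\big)^2-\eta^2=4n\,(2s^2+2sx-1).
$$
This is nonnegative, since $2s^2-2s-1>0$ for $s\ge3/2$.

If $s\le3/2$, then $g=\frac34$ and we need $\eta^2\le\alpha(9-\alpha)$. Write
$$
\eta=\sin\phi\,\big(s+\tfrac32x\big)+\cos\phi\,\big(\tfrac12\sin\phi\big).
$$
The Cauchy–Schwarz inequality gives $\eta^2\le\alpha$, which settles the case $\alpha\le8$. If $\alpha>8$, then necessarily $x>0$, and $s\le3/2$ gives
$$
9-\alpha\ge(1-x)\big(\tfrac{13}2+2x\big)\ge3n .
$$
Hence $\alpha(9-\alpha)\ge24n\ge\frac{49}4n\ge\eta^2$.

### 3. Inequality (13)

Given $\nu$, let $\omega$ be the point of $[\min_j\omega_j,\max_j\omega_j]$ nearest to $\nu$, and put $\xi=\nu-\omega$. Then $H(\nu-\omega_j)\ge H(\xi)$ for all $j$. Since $P$ is normal, it is enough to bound from below, for each eigenvalue $\mu$ and each $\omega$ in the interval, the function
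$$
f(\xi)=\frac{a-\kappa\cos\Theta}\tau+\frac{a^2-\kappa^2}2+H(\xi),\qquad\Theta=\psi+\xi\tau .
$$
(For $\mu=0$ the value of $\psi$ is immaterial.) This function is continuously differentiable and tends to infinity with $|\xi|$. At its minimum, $\kappa\sin\Theta+H'(\xi)=0$.

Suppose the minimum has $|\xi|>b$. Then $\kappa^2\sin^2\Theta=b^2$, so $\kappa^2\cos^2\Theta\le K^2-b^2=a^2$. The first term of $f$ is therefore nonnegative. The other two add up to more than $(a^2-\kappa^2+b^2)/2\ge0$. Hence $f>0$.

Suppose instead that $|\xi|\le b$. Then $\xi=-\kappa\sin\Theta$, and $f$ factorizes:
$$
f=(a-\kappa\cos\Theta)\Big[\frac1\tau+\frac{a+\kappa\cos\Theta}2\Big].
$$
The bracket is at least $1/\tau-1/2$, which is positive by (3).

If $\kappa\cos\Theta\ge a$, then $\Theta$ lies within $\arccos(a/\kappa)$ of a multiple of $2\pi$, and $|\xi|\le\sqrt{\kappa^2-a^2}$. Since $\psi=\Theta-\xi\tau$, this gives $\beta_\mu\le\Phi_\mu$, with strict inequality if $\kappa\cos\Theta>a$. By (2), the minimum of $f$ is therefore nonnegative for $\omega\in\mathcal D_c$ and positive for $\omega\in\mathcal D$. The frequency interval is compact and $f\to\infty$ uniformly on it, so under (6) there is a common lower bound $\delta>0$.

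## References

[1] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983).

[2] L. M. Childs and S. H. Strogatz, Stability diagram for the forced Kuramoto model, arXiv:0807.4717.

[3] D. V. Ramana Reddy, A. Sen and G. L. Johnston, Phys. Rev. Lett. **80**, 5109 (1998); Physica D **129**, 15 (1999).

[4] R. Dodla, A. Sen and G. L. Johnston, arXiv:nlin/0311036; F. M. Atay, arXiv:nlin/0401033; S. R. Huddy and J. Sun, arXiv:1601.06758.

[5] D. V. Ramana Reddy, A. Sen and G. L. Johnston, Driven response of time delay coupled limit cycle oscillators, arXiv:nlin/0205035.

[6] S. A. Usacheva and N. M. Ryskin, Forced synchronization of a delayed-feedback oscillator, Physica D **241**, 372 (2012).

[7] L. Recke, A. Samoilenko, V. Tkachenko and S. Yanchuk, Frequency locking by external forcing in systems with rotational symmetry, arXiv:1108.5990.

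[8] I. Karafyllis and M. Krstic, On the existence of almost periodic solutions with applications to global entrainment, arXiv:2607.10838.

[9] V. M. Popov, Avtomatika i Telemekhanika **22**, 961 (1961); A. Megretski and A. Rantzer, IEEE Trans. Autom. Control **42**, 819 (1997).

[10] V. V. Kulkarni and M. G. Safonov, Incremental positivity nonpreservation by stability multipliers, IEEE Trans. Autom. Control **47**, 173 (2002).

[11] W. P. Heath, S. Das and J. Carrasco, Multipliers for forced Lurye systems with slope-restricted nonlinearities, arXiv:2512.24453.

[12] J. K. Hale and S. M. Verduyn Lunel, *Introduction to Functional Differential Equations* (Springer, 1993).

[13] V. A. Liskevich and M. A. Perelmuter, Proc. Amer. Math. Soc. **123**, 1097 (1995); N. Okazawa and T. Yokota, J. Math. Anal. Appl. **267**, 247 (2002).

[14] W. B. Gordon, On the diffeomorphisms of Euclidean space, Amer. Math. Monthly **79**, 755 (1972).

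[15] S. Camalet, T. Duke, F. Jülicher and J. Prost, Proc. Natl. Acad. Sci. USA **97**, 3183 (2000); V. M. Eguíluz, M. Ospeck, Y. Choe, A. J. Hudspeth and M. O. Magnasco, Phys. Rev. Lett. **84**, 5232 (2000).

[16] D. G. Aronson, G. B. Ermentrout and N. Kopell, Physica D **41**, 403 (1990).
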